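\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\BF}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Sing}{\operatorname{S}}
\newcommand{\Conf}{\operatorname{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
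\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-formality of little disks in positive characteristic]{Non-formality of the little $N$-disks operad\\ and of its spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $N\geq2$, the spaces of the little $N$-disks operad are all formal over a nonzero commutative ring if and only if that ring contains $\BQ$. In characteristic $p$ and for $N\geq3$, the first arity in which formality fails is of order $pN$. For $N=2$ it is exactly $4$. We also prove that the non-symmetric chain operad of little $2$-disks is not formal in any positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the coefficient rings over which the unstable formality theorem for the little $N$-disks operad $\calB_N$ can hold. Over $\BR$, the formality of this operad is due to Kontsevich \cite{Kon}, and to Tamarkin \cite{Tam} for $N=2$. Lambrechts and Voli\'c \cite{LV} gave a complete proof, both at the stable level of chain complexes and, for $N\neq2$, at the unstable level of commutative cochain algebras. Both versions are now known over $\BQ$ for all $N\geq 2$ \cite{Fre,FW,BH}. We add three results to this picture:
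\begin{enumerate}
\item Unstable formality fails in every positive characteristic and every dimension $N\geq2$, and it already fails for a single space of the operad;
\item The first arity in which it fails is found exactly for $N=2$, and up to a bounded factor for $N\geq3$;
\item For $N=2$, stable formality fails in every positive characteristic even if the symmetric groups are forgotten.
\end{enumerate}

The motivation is the following. In characteristic $p$ the symmetric operad of chains on $\calB_N$ is not formal, for a simple reason: $\BZ/p$ acts freely on the finite-dimensional space $\calB_N(p)$ \cite[Remark 6.9]{CH}. This says nothing about the structures which do not involve permutations, namely the cochain algebras of the spaces $\calB_N(n)$ and the underlying non-symmetric operad. Both are discussed in the introduction of \cite{LV}.

To state the results, let $\BK$ be a nonzero commutative ring. A space $X$ is \emph{formal over $\BK$} if its singular cochains $\Sing^*(X;\BK)$ and its cohomology are joined by quasi-isomorphisms of associative differential graded algebras (DGAs). Commutative models are not available for general $\BK$, and this is what remains of unstable formality once commutativity and all the operad structure are dropped.

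\begin{thm}\label{T:rings}
Let $N\geq2$. The spaces $\calB_N(n)$, $n\geq0$, are all formal over $\BK$ if and only if $\BK$ is a $\BQ$-algebra.
\end{thm}

The new implication comes from the second half of the following quantitative statement.

\begin{thm}\label{T:range}
Let $N\geq2$ and let $\kk$ be a field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] If $n\leq(p-1)(N-2)+2$, then $\calB_N(n)$ is formal over $\kk$.
\item[(ii)] If $n\geq(p-1)(4N-6)+8$, then $\calB_N(n)$ is not formal over $\kk$.
\end{enumerate}
\end{thm}

For $N\geq3$ the two bounds differ by a factor of at most $6$. In the plane we can close the gap.

\begin{thm}\label{T:plane}
The space $\calB_2(n)$ is formal over $\BK$ if and only if $n\leq3$ or $\BK$ is a $\BQ$-algebra.
\end{thm}

Salvatore \cite{Sal:spaces} proved that $\calB_N(n)$ is formal over every ring when $n\leq N$ or $(N,n)=(2,3)$, and that $\calB_2(n)$ is not formal over $\BF_2$ when $n\geq4$. He left the other cases open. To our knowledge, non-formality was not known for any pair $(N,p)$ other than $(2,2)$, nor over $\BZ$ for any $N\geq3$. In the positive direction, Cirici and Horel \cite{CH} and Boavida de Brito and Horel \cite{BH} proved formality in a range of degrees, which covers $n\leq p-1$. Part (i) of Theorem \ref{T:range} is a combination of their method with Salvatore's degree count. We include it to show that part (ii) has the right order of magnitude.

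We now turn to the stable version. A non-symmetric topological operad is \emph{stably formal over $\BK$} if its singular chains and its homology are joined by quasi-isomorphisms of non-symmetric operads of chain complexes. Lambrechts and Voli\'c left open whether the non-symmetric little disks operad has this property over some field of positive characteristic. For $N=2$ the answer is no.

\begin{thm}\label{T:planar}
The non-symmetric operad $\calB_2$, with or without its operation of arity $0$, is stably formal over $\BK$ if and only if $\BK$ is a $\BQ$-algebra.
\end{thm}

Characteristic $2$ is due to Salvatore \cite{Sal:operad}, who asked about odd primes; see also the introduction of \cite{BH}. The non-symmetric \emph{map} $\calB_1\to\calB_2$ was known not to be formal in positive characteristic, by a computation of Moriya for $p=3$, and for all $p$ by an argument of Salvatore based on work of Goodwillie (see \cite{Mor}). That does not decide the formality of $\calB_2$ itself, since the map is not formal in characteristic $0$ either.

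Two questions remain. We do not determine the exact threshold in Theorem \ref{T:range} when $N\geq3$. We also do not prove or disprove the analog of Theorem \ref{T:planar} for $N\geq3$. There the closest result is the computation of Marino and Salvatore \cite{MS}, which shows that $\calB_3$ is not multiplicatively formal over $\BF_2$.

We close this introduction with the idea behind Theorem \ref{T:range} (ii). Suppose that the space of configurations labeled by a large set $Q$ is formal. Add a set $P$ of $p$ further points and let $\BZ/p$ permute them. We will show that the Hochschild cochains which involve $P$ form a complex with no cohomology in low degrees. The reason is that any unused point of $Q$ can be made to orbit a point of $P$, and this operation has a left inverse. Thus, in the relevant range, adding $P$ creates neither new obstructions nor new choices. The first obstruction to formality for $P\amalg Q$ then vanishes $\BZ/p$-\emph{equivariantly}, which is incompatible with the freeness of the action.

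\subsection{Plan of the paper}
\begin{itemize}
\item In Section \ref{sec:notation} we recall the cohomology of configuration spaces and its Koszul dual.
\item In Section \ref{sec:Euler} we define an obstruction to formality and show that its equivariant version is nonzero.
\item In Section \ref{sec:vanishing} we prove the vanishing theorem, which is the core of the paper.
\item In Section \ref{sec:four} we treat four points in the plane, and in Section \ref{sec:planar} the non-symmetric operad $\calB_2$. These two sections do not use Sections \ref{sec:Euler} and \ref{sec:vanishing}.
\item In Section \ref{sec:proofs} we deduce the theorems stated above.
\end{itemize}

\section{Notation, Koszul duals, and change of rings}\label{sec:notation}

This section collects the standard facts that we need.

\subsection{Notation}
We fix $N\geq2$ and set $d=N-1$. The letter $\kk$ denotes a field. Chains and cochains are normalized, and commutators are graded. For a finite set $V$, let $F_V$ be the space of injections $V\to\BR^N$. We write $F_n$ when $V=\{1,\dots,n\}$; this space is homotopy equivalent to $\calB_N(n)$. For a finite group $G$ and a complex $M$ of $\kk G$-modules, $\Ho^*_G(M)$ is the hypercohomology of $G$ with coefficients in $M$.

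\subsection{The cohomology algebra and its Koszul dual}
By work of Arnold and F.~Cohen, $A_V:=\Ho^*(F_V;\kk)$ is the graded commutative algebra generated by classes $\omega_{jk}=(-1)^N\omega_{kj}$ of degree $d$, for distinct $j,k\in V$, with relations
\[
\omega_{jk}^2=0,\qquad \omega_{jk}\omega_{kl}+\omega_{kl}\omega_{lj}+\omega_{lj}\omega_{jk}=0.
\]
This algebra is Koszul. Its Koszul dual $U_V$ is the associative algebra generated by elements $t_{jk}=(-1)^Nt_{kj}$ of degree $1-d$, with relations
\begin{equation}\label{eq:U}
[t_{jk},t_{lm}]=0,\qquad[t_{jk},t_{jl}+t_{kl}]=0
\end{equation}
for distinct indices. See \cite{CG} and \cite[Section 2]{Sal:spaces}.

The \emph{weight} of a monomial is its number of factors. The Hilbert series of $A_V$ and $U_V$ with respect to weight are $\prod_{r<|V|}(1+rx)$ and $\prod_{r<|V|}(1-rx)^{-1}$. In particular $A_V$ vanishes in weights $\geq|V|$. The \emph{support} of a monomial is the set of indices occurring in it. All terms of a given relation have the same support, so both algebras are graded by supports.

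\begin{lemma}\label{L:free}
Let $i\in V$ and let $I_i\subset U_V$ be the ideal spanned by the monomials whose support contains $i$. Then $I_i$ is a free right $U_V$-module on the elements $t_{im}$, $m\neq i$.
\end{lemma}

\begin{proof}
Let $T_i$ be the free algebra on the $t_{im}$. For $j,k\neq i$ we have $[t_{jk},t_{ij}]=-[t_{ik},t_{ij}]$, and $t_{jk}$ commutes with $t_{im}$ when $m\neq j,k$. Hence the multiplication $T_i\otimes U_{V\setminus\{i\}}\to U_V$ is onto. It is bijective because the Hilbert series agree. It identifies $I_i$ with $T_i^{>0}\otimes U_{V\setminus\{i\}}$, and the lemma follows.
\end{proof}

In the graded algebra $A_V\otimes U_V$, set
\[
\tau_{jk}:=\omega_{jk}\otimes t_{jk}=\tau_{kj},\qquad\tau_V:=\sum_{\{j,k\}\subset V}\tau_{jk}.
\]
These elements have degree $1$, and $\tau_V^2=0$. For $Q\subset V$, Koszulness implies that the Hochschild complex of $A_Q$ with coefficients in $A_V$ is quasi-isomorphic, in each weight, to
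\begin{equation}\label{eq:Koszul}
\bigl(A_V\otimes U_Q,\ [\tau_Q,-]\bigr).
\end{equation}
The quasi-isomorphism is the restriction of cochains to the Koszul dual coalgebra, so it is natural in $Q$. Restricting cochains from $A_V$ to $A_Q$ corresponds to the map $U_V\to U_Q$ which kills the monomials whose support is not contained in $Q$.

We say that $c\otimes u$ has \emph{bidegree} $(a,b)$ if $c$ has weight $a$ and $u$ has weight $b$. Such an element corresponds to a cochain which lowers the weight by $w=b-a$, and its degree is
\begin{equation}\label{eq:degree}
a-w(N-2).
\end{equation}

\subsection{Change of rings}
We use the model structures on DGAs and on non-symmetric operads of chain complexes \cite{Mur} in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections.

\begin{lemma}\label{L:base}
Let $\BK\to\kk$ be a ring map. If $F_n$ is formal over $\BK$, then it is formal over $\kk$. The same holds for the stable formality of the non-symmetric operad $\calB_2$ without nullary term.
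\end{lemma}

\begin{proof}
The cohomology of $F_n$ is free of finite rank and commutes with base change. The same is true, weight by weight, for its cobar-bar resolution $T_\BK$, which is cofibrant. Formality gives a quasi-isomorphism $T_\BK\to\Sing^*(F_n;\BK)$. The induced map $T_\BK\otimes_\BK\kk\to\Sing^*(F_n;\kk)$ is, in cohomology, the base change of an isomorphism. For the operad, use the cobar-bar resolution of its homology in the same way.
\end{proof}

\section{The Euler obstruction}\label{sec:Euler}

A formal DGA has a model on which multiplication by the weight is a derivation. In this section we study the obstruction to the existence of such a derivation. It is a variant of the class introduced by Kaledin \cite{Kal}, arranged so that its naturality is immediate. Here $\kk$ has characteristic $p>0$, and we set $q=p-1$.

\subsection{Construction}
A \emph{filtered DGA} is a DGA $B$ with an exhaustive multiplicative filtration by subcomplexes $0=W_{-1}B\subset W_0B\subset\cdots$. For a filtered map $f\colon B'\to B$, consider the Hochschild complex
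\[
C(B',B)=\prod_{r\geq0}\Hom\bigl((B')^{\otimes r},B\bigr)[-r].
\]
Let $\calF^w$ be the subcomplex of cochains which lower the filtration by at least $w$. Since $\kk$ is a field, $\calF^w/\calF^{w+1}$ is the part of $C(\gr B',\gr B)$ which lowers the weight by exactly $w$. Set
\[
L(B',B):=\calF^1/\calF^{q+1}.
\]

Multiplication by $u$ on $\gr_uB$ is a derivation of $\gr B$. It is thus a cocycle $E$ of degree $1$ in the subquotient $\calF^0/\calF^1$ of $C(B,B)$.

\begin{defin}
Suppose that a finite group $G$ acts on the filtered DGA $B$. The \emph{Euler obstruction}
\[
o_G(B)\in\Ho^2_G(L(B,B))
\]
is the image of the invariant cocycle $E$ under the connecting map of the sequence
\[
0\longrightarrow\calF^1/\calF^{q+1}\longrightarrow\calF^0/\calF^{q+1}\longrightarrow\calF^0/\calF^1\longrightarrow0.
\]
We write $o(B)$ when $G$ is the trivial group.
\end{defin}

If $f\colon B'\to B$ is filtered and equivariant, then $\gr f$ commutes with $E$. Therefore
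\begin{equation}\label{eq:natural}
f^*o_G(B)=f_*o_G(B')\quad\text{in }\Ho^2_G(L(B',B)).
\end{equation}

We apply this to $B_V:=\Sing^*(F_V;\kk)$ with the canonical filtration: $W_uB_V$ consists of all cochains of degree $<ud$ and of the cocycles of degree $ud$. Sending such a cocycle to its class, and lower degrees to zero, gives a natural quasi-isomorphism of DGAs $\gr B_V\to A_V$. Hence, for $Q\subset V$, the subquotient $\calF^w/\calF^{w+1}$ of $C(B_Q,B_V)$ is naturally quasi-isomorphic to the part of \eqref{eq:Koszul} where $b-a=w$.

\begin{lemma}\label{L:formal}
If $F_Q$ is formal over $\kk$, then $o(B_Q)=0$.
\end{lemma}

\begin{proof}
Let $T$ be the cobar-bar resolution of $A_Q$, and let $f\colon T\to B_Q$ be a quasi-isomorphism. The DGA $T$ is graded, hence filtered, by weight. Its part of weight $u$ lies in degrees $\leq ud$, so $f$ is filtered. Moreover $\gr f$ is a quasi-isomorphism, and so is $f^*\colon L(B_Q,B_Q)\to L(T,B_Q)$. Multiplication by the weight is a derivation of $T$ itself, so $o(T)=0$. We conclude by \eqref{eq:natural}.
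\end{proof}

\subsection{The equivariant obstruction}
The next proposition refines the observation of \cite[Remark 6.9]{CH}.

\begin{prop}\label{P:nonzero}
Let $V=P\amalg Q$ with $|P|=p$, and let $G=\BZ/p$ permute $P$ cyclically and fix $Q$. Then $o_G(B_V)\neq0$.
\end{prop}

\begin{proof}
Let $C'\subset\calF^0/\calF^{q+1}$ be the subcomplex of cochains with no component in $r=0$. It contains $L(B_V,B_V)$, because $W_{-1}B_V=0$, and its image in $\calF^0/\calF^1$ contains $E$. Suppose that $o_G(B_V)=0$. Then $E$ lifts to a class in $\Ho^1_G(C')$.

Set $M=W_qB_V$. A map which lowers the filtration by $q+1$ vanishes on $M$. Taking the component $r=1$ and restricting it to $M$ therefore defines an equivariant chain map $C'\to\Hom(M,M)[-1]$. The lift of $E$ yields an endomorphism $e$ of $M$ in the derived category of $\kk G$-modules, and $e$ acts on $\Ho^{ud}(M)$ as multiplication by $u$, for $0\leq u\leq q$.

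Now $e$ acts on the spectral sequence $\Ho^*(G;\Ho^*(M))\Rightarrow\Ho^*_G(M)$, and it acts on the nonzero rows by the scalars $0,1,\dots,p-1$. These are distinct in $\kk$, so all differentials vanish. In particular the unit induces an injection
\[
\Ho^*(G;\kk)\longrightarrow\Ho^*_G(M).
\]
The unit factors equivariantly through $W_qB_P$. This complex is quasi-isomorphic to $B_P$, since $A_P$ vanishes in weights $>q$. So the injection factors through $\Ho^*_G(B_P)=\Ho^*(F_P/G;\kk)$. As $G$ acts freely on the manifold $F_P$, this group vanishes in large degrees. But $\Ho^*(G;\kk)$ is nonzero in every degree, a contradiction.
\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

Let $V=P\amalg Q$ be a finite set and let $\kk$ be any field. Set
\[
D:=A_V\otimes U_V,\qquad\delta:=[\tau_V,-],\qquad J:=\ker\bigl(D\to A_V\otimes U_Q\bigr).
\]
The goal of this section is the following result.

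\begin{thm}\label{T:vanishing}
If $|Q|\geq2a+2b$, then the cohomology of $(J,\delta)$ vanishes in bidegree $(a,b)$.
\end{thm}

\subsection{Decomposition of the differential}
For $T\subset Q$ and $R\subset P$, let $D^{T,R}$ be spanned by the monomials $c\otimes u$ such that
\begin{itemize}
\item $T$ is the set of elements of $Q$ lying in the support of $c$ or of $u$;
\item $R$ is the set of elements of $P$ lying in the support of $u$.
\end{itemize}
Then $D$ is the direct sum of the $D^{T,R}$, and $J$ is the sum of those with $R\neq\emptyset$.

The element $\tau_{jk}$ commutes with $c\otimes u$ if neither $j$ nor $k$ is in the support of $u$. Hence, for $l\in Q\setminus T$, the formula
\[
\delta_l(z):=\Bigl[\,\sum_{m\neq l}\tau_{ml},\ z\Bigr]
\]
defines a map $D^{T,R}\to D^{T\cup\{l\},R}$. For the same reason, on $D^{T,R}$ we have
\[
\delta=\delta'+\delta'',\qquad\delta'=\sum_{\{j,k\}\subset P\cup T}[\tau_{jk},-],\qquad\delta''=\sum_{l\in Q\setminus T}\delta_l.
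\]
The map $\delta'$ preserves $T$. Decomposing the identity $\delta^2=0$ according to $T$, we see that $(J,\delta',\delta'')$ is a double complex and that the $\delta_l$ anticommute.

We will compute the cohomology of $\delta''$ with the next lemma. It is modeled on the freeness of $\mathrm{FI}\sharp$-modules \cite{CEF}.

\begin{lemma}\label{L:cube}
Let $(M^T)_{T\subset Q}$ be vector spaces with anticommuting maps $\delta_l\colon M^T\to M^{T\cup\{l\}}$, for $l\notin T$. Suppose that there are maps $\varepsilon_l\colon M^{T\cup\{l\}}\to M^T$ such that
\begin{equation}\label{eq:eps}
\varepsilon_l\delta_l=\id,\qquad\varepsilon_l\delta_k=-\delta_k\varepsilon_l\quad(k\neq l).
\end{equation}
Then the cohomology of $(\bigoplus_TM^T,\sum_l\delta_l)$ is concentrated in $T=Q$.
\end{lemma}

\begin{proof}
We argue by induction on $|Q|$, the case $Q=\emptyset$ being trivial. Choose $l\in Q$. Since $\delta_l$ is injective, the complex is quasi-isomorphic to the one formed by the quotients $M^{T\cup\{l\}}/\delta_lM^T$, for $T\subset Q\setminus\{l\}$. For $k\neq l$, both $\delta_k$ and $\varepsilon_k$ anticommute with $\delta_l$. They therefore descend to these quotients, where they still satisfy \eqref{eq:eps}.
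\end{proof}

\subsection{Construction of the left inverses}
\begin{lemma}\label{L:eps}
For each non-empty $R\subset P$, the spaces $M^T=D^{T,R}$ admit maps $\varepsilon_l$ satisfying \eqref{eq:eps}.
\end{lemma}

\begin{proof}
Fix $i\in R$ and $l\in Q$. The map $\varepsilon_l$ will remove a factor $\tau_{il}$ on the left.

Letting the point $l$ collide with $i$ gives an algebra map
\[
A_V\longrightarrow\kk[\omega]/(\omega^2)\otimes A_{V\setminus\{l\}},\qquad|\omega|=d.
\]
It sends $\omega_{il}$ to $\omega$, sends $\omega_{ml}$ to $\omega_{mi}$ for $m\neq i$, and fixes the generators not involving $l$. The relations are preserved; for the three-term relation on $i,l,m$ this is because $\omega_{mi}\omega=-\omega\omega_{im}$. Write the image of $c$ as $c_0+\omega\res(c)$. Then
\begin{equation}\label{eq:res1}
\res(\omega_{il}c)=c,\qquad\res(\omega_{ml}c)=0\quad(m\neq i),\qquad\text{for }c\in A_{V\setminus\{l\}}.
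\end{equation}
For $k\neq i,l$ and any $c$, we also have
\begin{equation}\label{eq:res2}
\res(\omega_{mk}c)=(-1)^d\omega_{\bar mk}\res(c),\qquad\res(c\,\omega_{mk})=\res(c)\,\omega_{\bar mk},
\end{equation}
where $\bar m=i$ if $m=l$, and $\bar m=m$ otherwise.

Let $\pi\colon U_V\to U_{V\setminus\{l\}}$ be the algebra map which kills the generators involving $l$. By Lemma \ref{L:free}, every $z\in A_V\otimes I_i$ can be written uniquely as
\[
z=\sum_{m\neq i}(1\otimes t_{im})\,z_m,\qquad z_m\in D.
\]
If $z$ does not involve the index $m$, then $z_m=0$. Define
\[
\eta(z):=(\res\otimes\pi)(z_l),\qquad\text{where }(\res\otimes\pi)(c\otimes u)=\res(c)\otimes\pi(u).
\]
The map $\eta$ has degree $-1$, and $\eta(z)$ does not involve $l$. In the computations below we use that $t_{jk}$ has the parity of $N$ and $\omega_{jk}$ has the opposite parity.

\smallskip\noindent
\textbf{Claim 1:} If $z$ does not involve $l$, then $\eta(\delta_lz)=z$.

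We have $(z\tau_{ml})_l=z_l\tau_{ml}=0$ for all $m$. For $m\neq i$, the element $(\tau_{ml}z)_l$ lies in $\omega_{ml}A_{V\setminus\{l\}}\otimes U_V$, so $\eta(\tau_{ml}z)=0$ by \eqref{eq:res1}. Finally $\tau_{il}z=(1\otimes t_{il})(\omega_{il}\otimes1)z$, so $\eta(\tau_{il}z)=z$ by \eqref{eq:res1}. This proves Claim 1.

\smallskip\noindent
\textbf{Claim 2:} If $k\in Q\setminus\{l\}$ and $z$ does not involve $k$, then $\eta(\delta_kz)=-\delta_k\eta(z)$.

For right multiplication, $(z\tau_{mk})_l=z_l\tau_{mk}$, and \eqref{eq:res2} gives
\[
\eta(z\tau_{mk})=\eta(z)\tau_{mk}\quad(m\neq l),\qquad\eta(z\tau_{lk})=0.
\]
For left multiplication there are three cases.
\begin{itemize}
\item Suppose that $m\neq i,l$. Then $t_{mk}$ commutes with $t_{ij}$ for $j\neq m,k$, and $[t_{mk},t_{im}]$ is a combination of $t_{im}t_{ik}$ and $t_{ik}t_{im}$. As $z_k=0$, we get $(\tau_{mk}z)_l=(-1)^N\tau_{mk}z_l$. By \eqref{eq:res2}, $\eta(\tau_{mk}z)=-\tau_{mk}\eta(z)$.
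\item Suppose that $m=l$. Then $t_{lk}$ commutes with $t_{ij}$ for $j\neq l,k$, and \eqref{eq:U} gives
\[
t_{lk}t_{il}=(-1)^Nt_{il}(t_{lk}+t_{ik})-t_{ik}t_{il}.
\]
Hence $(\tau_{lk}z)_l=(-1)^N\bigl(\omega_{lk}\otimes(t_{lk}+t_{ik})\bigr)z_l$. Since $\pi(t_{lk})=0$, \eqref{eq:res2} yields $\eta(\tau_{lk}z)=-\tau_{ik}\eta(z)$.
\item Suppose that $m=i$. Then $(\tau_{ik}z)_l=0$, so $\eta(\tau_{ik}z)=0$.
\end{itemize}
Set $\theta=\sum_{m\neq k}\tau_{mk}$ and $\theta'=\theta-\tau_{lk}$. Summing over $m$ gives
\[
\eta(\theta z)=-\theta'\eta(z),\qquad\eta(z\theta)=\eta(z)\theta'.
\]
As $\eta$ is odd, $\eta(\delta_kz)=-[\theta',\eta(z)]$. Since $\eta(z)$ involves neither $l$ nor $k$, it commutes with $\tau_{lk}$. This proves Claim 2.

\smallskip
Because $i\in R$, each $D^{T,R}$ is contained in $A_V\otimes I_i$. Define $\varepsilon_l$ on $D^{T\cup\{l\},R}$ as $\eta$ followed by the projection onto $D^{T,R}$. The map $\delta_k$ sends every $D^{T',R'}$ with $k\notin T'$ into $D^{T'\cup\{k\},R'}$, so it is compatible with these projections. The two claims then give \eqref{eq:eps}.
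\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vanishing}]
By Lemmas \ref{L:cube} and \ref{L:eps}, the cohomology of $(J,\delta'')$ is concentrated in $T=Q$. A monomial of bidegree $(a,b)$ involves at most $2a+2b$ indices. If it lies in $J$, then one of these is in $P$, so $|T|<2a+2b\leq|Q|$. Thus $(J,\delta'')$ has no cohomology in bidegree $(a,b)$. For each value of $b-a$ the double complex is finite-dimensional, and its spectral sequence gives the same conclusion for $(J,\delta)$.
\end{proof}

\section{Four points in the plane}\label{sec:four}

In this section $N=2$ and $\kk$ has characteristic $p>0$. We prove

\begin{prop}\label{P:four}
For $n\geq4$, the space $F_n$ is not formal over $\kk$.
\end{prop}

The proof shows that formality would produce a logarithm for the multiplicative formal group over $\kk$. Completed group algebras have also been used recently to prove that surfaces of genus $\geq2$ are not formal over $\BF_p$ \cite{Pro}.

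For a finitely generated group $\Gamma$, let $\kk[[\Gamma]]$ be the completion of $\kk\Gamma$ at its augmentation ideal, and let $\mathfrak m$ be the augmentation ideal of $\kk[[\Gamma]]$. An \emph{Euler derivation} is a continuous derivation of $\kk[[\Gamma]]$ which preserves $\mathfrak m$ and induces the identity on $\mathfrak m/\mathfrak m^2$.

From now on $\Gamma$ is the pure braid group on four strands modulo its center. Equivalently, it is the pure mapping class group of the sphere with five punctures $1,2,3,4,\infty$.

\begin{lemma}\label{L:derivation}
If $F_n$ is formal over $\kk$ for some $n\geq4$, then $\kk[[\Gamma]]$ has an Euler derivation.
\end{lemma}

\begin{proof}
For a connected DGA, the dual of $\Ho^0$ of the reduced bar construction is an augmented algebra which is invariant under quasi-isomorphisms. Apply this to the cochains of a finite simplicial set with one vertex which models $F_n$. We get the completed tensor algebra on the edges, modulo one relation for each triangle, and this is $\kk[[\pi_1F_n]]$. For $A_V$ with $|V|=n$ we get the completion of $U_V$. If $F_n$ is formal, these two algebras are isomorphic, since the connected DGA $T$ of Lemma \ref{L:formal} maps quasi-isomorphically to both DGAs. Multiplication by the weight then gives an Euler derivation $E$ of $\kk[[\pi_1F_n]]$.

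The space $F_4$ is a retract of $F_n$, and it is the product of the affine group of $\BC$ and a space with fundamental group $\Gamma$. So there are homomorphisms $s\colon\Gamma\to\pi_1F_n$ and $r\colon\pi_1F_n\to\Gamma$ with $rs=\id$. Then $rEs$ is an Euler derivation of $\kk[[\Gamma]]$.
\end{proof}

Let $x_{jk}\in\Gamma$, $1\leq j<k\leq4$, be the standard generators; $x_{jk}$ is the Dehn twist about a curve enclosing $j$ and $k$. The abelianization $H$ of $\Gamma$ is free on $x_{12},x_{13},x_{14},x_{23},x_{24}$. Thus $\Lambda:=\kk[[H]]$ is a power series ring in the five variables $x_{jk}-1$. Write $z\mapsto\bar z$ for the projection $\kk[[\Gamma]]\to\Lambda$.

\begin{lemma}\label{L:twist}
Let $E$ be an Euler derivation of $\kk[[\Gamma]]$, and let $x$ be the Dehn twist about a curve enclosing two of the five punctures. Then $\overline{E(x)}$ is a power series in $\bar x-1$.
\end{lemma}

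\begin{proof}
The full mapping class group acts on $\Gamma$, permutes these twists transitively, and preserves the set of Euler derivations. So we may assume that $x=x_{12}$. Write $g(x_{12},x_{13},x_{14},x_{23},x_{24})$ for $\overline{E(x)}$.

Forgetting the puncture $1$ gives a surjection $f$ from $\Gamma$ to the free group on $f(x_{23})$ and $f(x_{24})$, and $f$ kills $x_{12}$, $x_{13}$, and $x_{14}$. The centralizer of $x$ still surjects onto this free group, because it contains the braids obtained by doubling the strand $2$ of a braid on $2,3,4$. Define a representation $\sigma$ of the free group over the domain $\Lambda[[s,s']]$ by
\[
\sigma(f(x_{23}))=\begin{pmatrix}1+s&0\\0&1\end{pmatrix},\qquad
\sigma(f(x_{24}))=\begin{pmatrix}1+s'&1\\0&1\end{pmatrix},
\]
and set $\rho(y)=\bar y\cdot\sigma(f(y))$ for $y\in\Gamma$. These matrices are upper triangular, with diagonal entries congruent to $1$ modulo the maximal ideal. Hence $\rho$ extends continuously to $\kk[[\Gamma]]$.

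If $y\in\Gamma$ commutes with $x$, then $[E(x),y]+[x,E(y)]=0$. Since $\rho(x)$ is a scalar, $\rho(E(x))$ commutes with $\rho(y)$. It therefore commutes with both matrices above, which forces it to be a scalar. Comparing its two diagonal entries gives
\[
g\bigl(x_{12},x_{13},x_{14},(1+s)x_{23},(1+s')x_{24}\bigr)=g(x_{12},x_{13},x_{14},x_{23},x_{24}).
\]
So $g$ does not depend on $x_{23}$ and $x_{24}$. Forgetting the puncture $2$ instead shows that $g$ does not depend on $x_{13}$ and $x_{14}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:four}]
Suppose that $F_n$ is formal. The derivation given by Lemma \ref{L:derivation} descends to a derivation $\bar E$ of $\Lambda$. The map $\psi(h)=h^{-1}\bar E(h)$ is a homomorphism from $H$ to the additive group of $\Lambda$, and $\psi(h)\equiv h-1$ modulo $\mathfrak m^2$.

A curve enclosing $1,2,3$ also encloses the two punctures $4,\infty$, and its Dehn twist has class $x_{12}x_{13}x_{23}$ in $H$. By Lemma \ref{L:twist}, there are power series $\psi_j(u)=(u-1)+\cdots$ in $u-1$ such that
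\[
\psi_0(x_{12}x_{13}x_{23})=\psi_1(x_{12})+\psi_2(x_{13})+\psi_3(x_{23}).
\]
Setting variables equal to $1$ shows that $\psi_0=\psi_1=\psi_2$ and that $\psi_0(uv)=\psi_0(u)+\psi_0(v)$. Hence $\psi_0(u^p)=p\,\psi_0(u)=0$. But $u^p-1=(u-1)^p$, so $\psi_0(u^p)=(u-1)^p+\cdots$ is not zero.
\end{proof}

\section{The non-symmetric little $2$-disks operad}\label{sec:planar}

In this section $N=2$ and $\kk$ has characteristic $p>0$. All operads are non-symmetric and have no term of arity $0$. We prove

\begin{prop}\label{P:planar}
The operad $\Sing_*(\calB_2;\kk)$ is not formal.
\end{prop}

Rotation of the plane defines a derivation of the homology operad. If the operad were formal, then this derivation could be applied to any homotopy associative multiplication in it. We will see that this is impossible for the standard one.

\subsection{Rotatable multiplications}
Let $\calA_\infty$ be Stasheff's cofibrant resolution of the associative operad $\Ass$. It is free on generators $\mu_n$ of degree $n-2$, for $n\geq2$. For a morphism $\alpha\colon\calA_\infty\to\calO$, let $\Der(\alpha)$ be the complex of derivations over $\alpha$. It has a complete filtration by arity whose subquotients are shifts of the $\calO(n)$. Hence a quasi-isomorphism $g\colon\calO\to\calO'$ induces a quasi-isomorphism $\Der(\alpha)\to\Der(g\alpha)$.

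\begin{defin}
The morphism $\alpha$ is \emph{rotatable} if there is a cycle $z\in\Der(\alpha)$ of degree $1$ such that the class of $z(\mu_2)$ in $\Ho_1(\calO(2))$ is nonzero.
\end{defin}

If $\alpha$ is rotatable and $g$ is injective on $\Ho_1(\calO(2))$, then $g\alpha$ is rotatable. The converse holds when $g$ is a quasi-isomorphism.

\begin{lemma}\label{L:rot}
Suppose that $\calO$ is weakly equivalent to $\Ho_*(\calB_2;\kk)$. Then every morphism $\alpha\colon\calA_\infty\to\calO$ with $[\alpha(\mu_2)]\neq0$ is rotatable.
\end{lemma}

\begin{proof}
Choose a surjective quasi-isomorphism $\calT\to\calO$ with $\calT$ cofibrant, and a quasi-isomorphism $\calT\to\Ho_*(\calB_2;\kk)$. Lifting $\alpha$ to $\calT$ reduces us to the case $\calO=\Ho_*(\calB_2;\kk)$. The group $SO(2)$ acts on the operad $\calB_2$ and its fundamental class is primitive. So this class acts on $\calO$ as a derivation $\Delta$ of degree $1$. Since $\calB_2(2)$ retracts onto a free orbit, $\Delta$ is injective on $\Ho_0(\calB_2(2);\kk)$. Take $z=\Delta\alpha$.
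\end{proof}

\subsection{The standard multiplication}
Let $\Conf[\bullet]$ be the Fulton--MacPherson operad of the plane, which is weakly equivalent to $\calB_2$ (\cite[Proposition 4.9]{Sal:sum}; see also \cite[Section 5]{LV}). Let $K(n)\subset\Conf[n]$ be the closure of the configurations lying in increasing order on the first axis. The spaces $K(n)$ are associahedra and form a suboperad. Since they are contractible, $\calA_\infty\to\Ass$ lifts to $\Sing_*(K;\kk)$. We obtain a morphism
\[
\alpha\colon\calA_\infty\longrightarrow\Sing_*(K;\kk)\subset\Sing_*(\Conf[\bullet];\kk)
\]
with $[\alpha(\mu_2)]\neq0$. By Lemma \ref{L:rot}, Proposition \ref{P:planar} follows from the next lemma.

\begin{lemma}
The morphism $\alpha$ is not rotatable.
\end{lemma}

\begin{proof}
We compare with the choose-two operad of Sinha \cite{Sin}. Let $Z(n)$ be the group of integer-valued functions on the pairs $1\leq a<b\leq n$. These groups form an operad: the value of $x\circ_iy$ on a pair is read from $y$ if both indices come from $y$, and from $x$ otherwise. Identify the circle with $\BR/\BZ$ so that the first axis has direction $0$. The directions $\theta_{a,b}$ from the point $a$ to the point $b$ define a map of operads
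\[
\theta\colon\Conf[n]\longrightarrow Z(n)\otimes\BR/\BZ,
\]
which is a homeomorphism for $n=2$ and is constant on $K(n)$, with value $0$.

Linear simplices give a weak equivalence of operads from the nerve $BZ(n)$ to the singular set of the torus $Z(n)\otimes\BR/\BZ$. The morphism $\theta\alpha$ is the image under this equivalence of
\[
\alpha_0\colon\calA_\infty\longrightarrow\Ass\longrightarrow\Sing_*(BZ;\kk),
\]
where the second map is given by the base points. It is thus enough to show that $\alpha_0$ is not rotatable.

Composition with $0\in Z(2)$ defines the cofaces of a cosimplicial abelian group $Z(\bullet)$. Up to a shift, $\Der(\alpha_0)$ is the product total complex of the double complex $\Sing_j(BZ(n);\kk)$, $n\geq2$. Consider a cycle of degree $1$, given by chains $z_n\in\Sing_{n-1}(BZ(n);\kk)$. We must show that $[z_2]=0$.

Set $M_n=\Hom(Z(n),\kk)$. It has a basis indexed by the pairs $a<b$. The inner faces merge two adjacent indices and kill the pair that they form, while the outer faces kill the pairs containing the first or the last index. Thus $M_\bullet$ is the reduced linearization of the simplicial sphere $\Delta^2/\partial\Delta^2$. In particular $M_0=M_1=0$, and the homotopy of $M_\bullet$ is concentrated in degree $2$.

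View $\Sym^p(M_n^{\oplus j})$ as the space of homogeneous polynomials of degree $p$ in $j$ arguments from $Z(n)$. Let $X_{n,j}$ be the direct summand spanned by the monomials which involve all $j$ arguments. With the simplicial boundary in $n$ and the group coboundary in $j$, this is a double complex. Evaluation of polynomials gives a map of double complexes
\[
X_{n,j}\longrightarrow\Sing^j(BZ(n);\kk).
\]
Clearly $X_{n,j}=0$ for $j>p$. If a simplicial vector space has homotopy concentrated in degree $2$, then its $p$-th symmetric power has homotopy concentrated in degree $2p$, by d\'ecalage \cite[I.4.3.2.1]{Ill}. So for fixed $j$ the homology of $X_{\bullet,j}$ is concentrated in $n=2p$. It follows that the total complex of $X$, graded by $n-j$, has no homology in degrees $<p$.

Let $v\in M_2$ be the reduction map $\BZ\to\kk$. The element $v^p\in X_{2,1}$ is a cycle, because $X_{1,1}=0$ and $v^p$ is an additive polynomial. Its total degree is $1<p$, so it is a boundary. Its image therefore pairs to zero with the cycle $(z_n)$. But $m^p=m$ in $\kk$ for $m\in\BZ$, so this image is the cocycle $v$, which generates $\Ho^1(B\BZ;\kk)$. Hence $[z_2]=0$.
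\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{T:range} (ii)]
Set $q=p-1$ and let $Q$ be a set with $|Q|\geq q(4N-6)+8$. Suppose that $F_Q$ is formal over $\kk$. Let $V=P\amalg Q$ and $G=\BZ/p$ be as in Proposition \ref{P:nonzero}. Forgetting the points of $P$ gives an equivariant filtered map $f\colon B_Q\to B_V$.

By Lemma \ref{L:formal}, $o(B_Q)=0$. Since $G$ acts trivially on $B_Q$, the class $o_G(B_Q)$ is the inflation of $o(B_Q)$, and so it vanishes too. By \eqref{eq:natural}, $o_G(B_V)$ is in the kernel of the map induced on $\Ho^2_G$ by
\[
f^*\colon L(B_V,B_V)\longrightarrow L(B_Q,B_V).
\]

Let $\Phi$ be the homotopy fiber of $f^*$. It has a finite filtration whose subquotients are quasi-isomorphic to the parts of $J$ where $b-a=w$, for $1\leq w\leq q$. By \eqref{eq:degree}, an element of degree $\leq2$ in such a part has $a\leq w(N-2)+2$. Therefore
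\[
2a+2b=4a+2w\leq q(4N-6)+8\leq|Q|.
\]
By Theorem \ref{T:vanishing}, $\Phi$ has no cohomology in degrees $\leq2$. Hence $\Ho^2_G(\Phi)=0$, and $f^*$ is injective on $\Ho^2_G$. Thus $o_G(B_V)=0$, which contradicts Proposition \ref{P:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range} (i)]
By Lemma \ref{L:base} we may take $\kk=\BF_p$. For $N=2$ the spaces in question are equivalent to a point or a circle, so assume that $N\geq3$. Let $\lambda$ generate $\BF_p^\times$. We use the following result of Boavida de Brito and Horel \cite[Theorem E and the proof of Theorem D]{BH}: in the homotopy category of DGAs, $\Sing^*(F_n;\BF_p)$ has an automorphism whose effect $\phi$ on cohomology is multiplication by $\lambda^u$ in weight $u$.

Choose a strictly unital minimal $A_\infty$-model of this DGA, and let $f$ be the induced $A_\infty$-automorphism. For degree reasons, the only possibly nonzero components of the structure and of $f$ are maps $m^{(w)}$ of arity $2+wd$ and $f^{(w)}$ of arity $1+wd$, which lower the weight by $w$. Here $f^{(0)}=\phi$.

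We first argue as in \cite{DCH}. Transport the structure and $f$ along an isotopy $\id+g$, where $g$ has arity $1+wd$. This leaves $f^{(u)}$ unchanged for $u<w$ and changes $f^{(w)}$ by $\pm(\lambda^w-1)\phi g$. So we can successively arrange that $f^{(w)}=0$ for $0<w<p-1$. In this range the equation stating that $f$ is a morphism reads $\phi\,m^{(w)}=\lambda^w\phi\,m^{(w)}$, whence $m^{(w)}=0$.

Now let $w\geq p-1$, and suppose that $m^{(u)}=0$ for $0<u<w$. Then $m^{(w)}$ is a Hochschild cocycle of degree $2$. By \eqref{eq:degree}, its class lies in the cohomology of \eqref{eq:Koszul} in a bidegree with
\[
a=w(N-2)+2\geq n.
\]
The cohomology of $F_n$ vanishes in such weights. So $m^{(w)}$ is a coboundary, and an isotopy of arity $1+wd$ removes it without changing the lower terms. These arities tend to infinity, so the isotopies can be composed. The resulting structure has no higher operations.
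\end{proof}

\begin{proof}[Proof of Theorems \ref{T:rings}, \ref{T:plane}, and \ref{T:planar}]
Over $\BQ$, the chain operad of $\calB_2$, including its nullary term, is formal \cite{Tam,Fre}. The commutative cochain algebras of all the spaces $\calB_N(n)$ are also formal over $\BQ$ \cite[Theorem C]{BH}, and they are weakly equivalent as DGAs to the singular cochains \cite[Section 10]{FHT}. Extension of scalars gives the same statements over every $\BQ$-algebra. For $n\leq3$ the space $\calB_2(n)$ is equivalent to a point, $S^1$, or $S^1\times(S^1\vee S^1)$, and it is formal over every ring \cite{Sal:spaces}.

Conversely, suppose that $\BK$ is not a $\BQ$-algebra. Then some prime $p$ is not a unit in $\BK$, so $\BK$ maps to a field $\kk$ of characteristic $p$. By Lemma \ref{L:base}, it suffices to prove non-formality over $\kk$. For the three theorems this is respectively Theorem \ref{T:range} (ii), Proposition \ref{P:four}, and Proposition \ref{P:planar}. In the last case, formality with the nullary term would imply formality without it, by restriction to positive arities.
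\end{proof}

\end{document}
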